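\documentclass[fleqn,12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\al}{\alpha}
\newcommand{\ba}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ea}{\epsilon}
\newcommand{\ta}{\theta}
\newcommand{\vs}{\varsigma}
\newcommand{\pl}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pf}{\noindent{\bf Proof}. }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}
\begin{center}
{\large\bf A Short Proof of Global Existence and Convergence to Barenblatt
Solutions for the Damped Compressible Euler Equations with Physical Vacuum}
\end{center}
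\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For the one-dimensional compressible Euler equations with damping and a physical
vacuum boundary, Luo and Zeng proved that small perturbations of the Barenblatt
solution exist globally and converge to it. A short and self-contained proof of
their theorem is given, for every $\ga>1$ and with the same norm and the same
rates. In the time variable $s=\ln(1+t)$ all error terms decay exponentially,
so that one energy identity and Gronwall's inequality bound all derivatives at
once. The identity survives projection onto polynomials, and therefore also
constructs the solution. Neither elliptic estimates nor a local existence theory
are needed.
\end{abstract}

\section{Introduction}
This paper gives a new proof of the theorem of Luo and Zeng \cite{LZ} on the
long time behavior of a gas which is surrounded by vacuum and slowed down by
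friction. The density $\rho$, the velocity $u$ and the interval
${\rm I}(t)=(x_-(t),x_+(t))$ filled by the gas solve the free boundary problem
\begin{equation}\label{euler}
\begin{aligned}
&\rho_t+(\rho u)_x=0,\quad (\rho u)_t+(\rho u^2+\rho^\ga)_x=-\rho u,\quad \rho>0
 &&\text{in } {\rm I}(t),\\
&\rho=0,\quad \dot x_\pm=u &&\text{at } x=x_\pm(t),\\
&(\rho,u)=(\rho_0,u_0) &&\text{at } t=0,
\end{aligned}
\end{equation}
where $\ga>1$. The vacuum is assumed to be {\it physical}: the derivative of
$\rho_0^{\ga-1}$ is finite and nonzero at $x_\pm(0)$. We write $M$ for the total
mass, and set
\[
\al:=\frac1{\ga-1},\qquad \mu:=\frac1{\ga+1}.
\]

Dropping the inertial terms in \eqref{euler} leaves Darcy's law and the porous
media equation $\rho_t=(\rho^\ga)_{xx}$. Their self-similar solution with mass
$M$, found by Barenblatt \cite{Ba}, is
\begin{equation}\label{bar}
\bar\rho(x,t)=(1+t)^{-\mu}\left[A-B(1+t)^{-2\mu}x^2\right]_+^{\al},\qquad
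\bar u(x,t)=\frac{\mu x}{1+t},
\end{equation}
where $B=(\ga-1)/(2\ga(\ga+1))$ and $A>0$ is fixed by $M$. Liu \cite{Liu}
exhibited a family of solutions of \eqref{euler} which approach \eqref{bar}, and
asked whether other solutions do the same. Luo and Zeng \cite{LZ} showed that
they do when the data are close to \eqref{bar}.

The difficulty is that the equations degenerate at the boundary, and that high
derivatives must be controlled there for all time. In \cite{LZ} the equation is
differentiated in time only. Spatial derivatives are recovered from an induction
of weighted elliptic estimates. A second induction treats the time derivatives;
it uses two multipliers at each order and raises the time weight one power at a
time. Local existence and uniqueness are taken from \cite{CS,JM1,LXZ}.

Our proof rests on the form that the equation takes in the time $s=\ln(1+t)$.
With $\vs=A-Bx^2$, the perturbation $w$ of the flow map satisfies
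\begin{equation}\label{intro}
e^{-s}(w_{ss}-w_s)+w_s
=\vs^{-\al}\left[\vs^{\al+1}\big(\ga w_x+R(s,w_x)\big)\right]_x,
\end{equation}
where $R$ and all its derivatives are $O(e^{-\mu s})$. The decay rates of
\cite{LZ} are built into the operator $\pl_s=(1+t)\pl_t$, so only boundedness
has to be proved. We apply $\pl_s^j\pl_x^i$ to \eqref{intro} and multiply by
$\vs^{\al+i}\pl_s^{j+1}\pl_x^iw$. The one commutator which does not decay has a
good sign and becomes part of the energy. All the others are integrable in $s$.
The sum $E$ of the energies thus obeys $E'\le Ce^{-\mu s}E$, and this replaces
both inductions. Moreover, the computation is unchanged when \eqref{intro} is
projected onto the polynomials of degree at most $n$. The solution is then
obtained on the whole half-line as a limit of solutions of ordinary differential
equations.

We end the introduction with the related literature and the origin of the ideas
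that we use. Convergence of bounded weak solutions to \eqref{bar} is proved in
\cite{HMP,HPW}, and the local theory of the physical vacuum is developed in
\cite{CS,IT,JM1,JM2}. The method of \cite{LZ} was carried over to spherical
symmetry in \cite{Z1} and to time-dependent damping in \cite{Pan}. Our
formulation, ansatz and norm are those of \cite{LZ}. Raising the weight by one
power for each normal derivative is an idea of Jang and Masmoudi \cite{JM2}, and
Zeng \cite{Z2,Z4} estimates mixed derivatives in this way in her work on the
problem in two and three dimensions. The closest earlier work is Zeng's paper
\cite{Z3}, which sharpens the asymptotics of the one-dimensional solution. It
contains the identity \eqref{comm} below and tracks the center of mass, and one
of the multipliers that it combines is essentially ours with $j=0$. It takes the
theorem of \cite{LZ} as its starting point, and relies on the elliptic estimates
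proved there. Logarithmic time was used for damped wave equations by Gallay and
Raugel \cite{GR}. That expansion can make nonlinear terms integrable in time is
the mechanism of Had\v zi\'c and Jang \cite{HJ} and of Shkoller and Sideris
\cite{SS} for undamped flows. Finally, the property \eqref{proj} of our
projection restates the classical formula for the derivative of a Gegenbauer
polynomial \cite[Section 4.7]{Sz}. What is new here, as far as we know, is the
reduction of the whole theorem, existence included, to a single Gronwall
inequality. No result from the works just cited is used in the proofs.

\section{Reformulation of the problem and main results}

\subsection{Lagrangian variables}
Let $L=\sqrt{A/B}$, $\cI=(-L,L)$ and $\vs(x)=A-Bx^2$, so that
$\bar\rho(x,0)=\vs^\al$ on $\cI$. Since the two masses agree, the relation
\[
\int_{x_-(0)}^{\eta_0(x)}\rho_0(y)\,dy=\int_{-L}^x\vs^\al(y)\,dy
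\]
defines an increasing map $\eta_0$ of $\cI$ onto ${\rm I}(0)$. Let $\eta(x,t)$
be the position at time $t$ of the particle which starts from $\eta_0(x)$. Then
\begin{equation}\label{lagvar}
\rho(\eta,t)=\vs^\al/\eta_x,\qquad u(\eta,t)=\eta_t,\qquad x_\pm(t)=\eta(\pm L,t),
\end{equation}
and \eqref{euler} becomes
\begin{equation}\label{lag}
\begin{aligned}
&\vs^\al(\eta_{tt}+\eta_t)+\left(\vs^{\al+1}\eta_x^{-\ga}\right)_x=0
 &&\text{in }\cI\times(0,\infty),\\
&(\eta,\eta_t)=(\eta_0,u_0(\eta_0)) &&\text{at } t=0.
\end{aligned}
\end{equation}

\subsection{Ansatz}
The flow of $\bar u$ is $\bar\eta=x(1+t)^\mu$. As in \cite{LZ}, we compare $\eta$
with a nearby exact solution $\tilde\eta=x\ta(t)$ of the equation in
\eqref{lag}. Because $2B(\al+1)=\mu$, such a solution is given by
\begin{equation}\label{ode}
\ta''+\ta'=\mu\ta^{-\ga},\qquad \ta(0)=1,\quad \ta'(0)=\mu.
\end{equation}
It is shown in the Appendix that $h(t):=\ta(t)-(1+t)^\mu$ satisfies, for $t\ge0$,
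\begin{equation}\label{h}
h\ge0,\qquad |h^{(k)}(t)|\le C(k)(1+t)^{\mu-1-k}\big(1+\ln(1+t)\big),\quad k\ge0.
\end{equation}
Since $h(0)=h'(0)=0$, the last factor may be replaced by $\ln(1+t)$ when $k=0,1$.

\subsection{Main results}
Put $w=\eta-\tilde\eta$ and $l=4+[\al]$, and write
\[
(f,g)_a:=\int_\cI\vs^afg\,dx,\qquad \|f\|_a^2:=(f,f)_a.
\]
The norm of \cite{LZ} is
$\cE(t):=\sum_{j=0}^l\big(\cE_j(t)+\sum_{i=1}^{l-j}\cE_{j,i}(t)\big)$, where
\begin{align*}
\cE_j(t)&:=(1+t)^{2j}\left(\|\pl_t^jw\|_\al^2+\|\pl_t^jw_x\|_{\al+1}^2
 +(1+t)\|\pl_t^{j+1}w\|_\al^2\right),\\
\cE_{j,i}(t)&:=(1+t)^{2j}\left(\|\pl_t^j\pl_x^iw\|_{\al+i-1}^2
 +\|\pl_t^j\pl_x^{i+1}w\|_{\al+i+1}^2\right).
\end{align*}
At $t=0$ the higher time derivatives are computed from the equation. By a
{\it smooth solution} of \eqref{lag} we mean a solution
$\eta\in C^l(\cI\times[0,\infty))$ with $\eta_x>0$ for which $\cE$ is bounded on
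bounded time intervals. The two theorems below are the main results of \cite{LZ}.

\begin{thm}\label{main}
For every $\ga>1$ and $M>0$ there are $\bar\delta>0$ and $C>0$ with the following
property. If $\cE(0)\le\bar\delta$, then \eqref{lag} has exactly one global smooth
solution, and for all $t\ge0$,
\begin{gather}
\cE(t)\le C\cE(0),\label{mainE}\\
\sum_{i+j\le l}(1+t)^{2j}\sup_{x\in\cI}\ \vs^{(2i+j-3)_+}
\left|\pl_t^j\pl_x^iw(x,t)\right|^2\le C\cE(0).\label{mainsup}
\end{gather}
\end{thm}

Here $r_+=\max\{r,0\}$. The terms of \eqref{mainsup} which carry no spatial
weight are $\pl_t^jw$ with $j\le3$ and $\pl_t^jw_x$ with $j\le1$. In the original
variables the result reads as follows.

\begin{thm}\label{main2}
If $\cE(0)\le\bar\delta$, with $\bar\delta$ small enough, then \eqref{euler} has
exactly one global solution whose flow map is smooth in the above sense. With
$\mathcal G(t):=\sqrt{\cE(0)}+(1+t)^{\mu-1}\ln(1+t)$, it satisfies
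\begin{gather}
|\rho(\eta(x,t),t)-\bar\rho(\bar\eta(x,t),t)|
 \le C\vs^\al(x)(1+t)^{-2\mu}\,\mathcal G(t),\label{e1}\\
|u(\eta(x,t),t)-\bar u(\bar\eta(x,t),t)|\le C(1+t)^{-1}\mathcal G(t),\label{e2}\\
C^{-1}(1+t)^\mu\le\pm x_\pm(t)\le C(1+t)^\mu,\qquad
|x_\pm^{(k)}(t)|\le C(1+t)^{\mu-k},\quad k=1,2,3,\label{e3}
\end{gather}
for all $x\in\cI$ and $t\ge0$, where $C$ depends only on $\ga$ and $M$.
\end{thm}

\section{Proof of Theorem \ref{main}}
Section 3.1 collects the weighted inequalities that we need. In Section 3.2 we
derive \eqref{intro} and project it onto polynomials. The energy estimate for the
projected equation is proved in Section 3.3 under an a priori smallness
assumption, which is removed in Section 3.4. In Section 3.5 we pass to the limit
and prove uniqueness.

\subsection{Preliminaries}
{\bf Notations.} We write $a\les b$ if $a\le Cb$ with $C$ depending only on $\ga$
and $M$, and $a\sim b$ if $a\les b\les a$. Since $\vs\le A$, raising the index
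of $\|\cdot\|_a$ weakens the norm; this is used without comment. Let
$s=\ln(1+t)$ and $v=w_x$. For $\ba=(j,i)$ put $\pl^\ba=\pl_s^j\pl_x^i$ and
$|\ba|=i+j$. Finally,
\[
\|f\|_{X^k}:=\sum_{i=0}^k\|\pl_x^if\|_{\al+i},\qquad
N_j:=\sum_{k=0}^j\|\pl_s^kw\|_{X^{l+1-k}},\qquad
N:=N_l+e^{-s/2}\|\pl_s^{l+1}w\|_\al .
\]

Let $f\in H^1_{\rm loc}(\cI)$. We first recall Hardy's inequality
\begin{equation}\label{hardy}
\|f\|_a\le C(a)\left(\|f\|_{a+2}+\|f_x\|_{a+2}\right),\qquad a>-1.
\end{equation}
To prove it, integrate the identity
\[
(x\vs^{a+1}f^2)_x=-2A(a+1)\vs^af^2+(2a+3)\vs^{a+1}f^2+2x\vs^{a+1}ff_x
\]
over $(-r,r)$, note that the left side has a nonnegative integral, apply the
Cauchy--Schwarz inequality, and let $r\to L$. Next,
$|f(x)-f(y)|^2\le\|f_x\|_a^2\,|\int_y^x\vs^{-a}|$. Hence
\begin{equation}\label{ftc}
\begin{aligned}
&|f(x)-f(0)|^2\le C(a)\,\vs^{1-a}(x)\|f_x\|_a^2 &&\text{if } a>1,\\
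&|f(x)-f(y)|^2\le C(a)\,|x-y|^{1-a}\|f_x\|_a^2 &&\text{if } 0\le a<1.
\end{aligned}
\end{equation}
The choice $a=\al+1$ gives $\|f-f(0)\|_\al\les\|f_x\|_{\al+1}$, and so
\begin{equation}\label{poin}
\|f\|_\al\les\|f_x\|_{\al+1}+|(f,1)_\al|.
\end{equation}

Since $(1+t)^j\pl_t^j=\pl_s(\pl_s-1)\cdots(\pl_s-j+1)$, the operators
$(1+t)^k\pl_t^k$ with $k\le j$ have the same linear span as the $\pl_s^k$ with
$k\le j$. Applying \eqref{hardy} to the first term of $\cE_{j,i}$, we conclude that
\begin{equation}\label{equiv}
\cE\sim N^2 .
\end{equation}

The next two lemmas concern an arbitrary function $w$ at a fixed time.

\begin{lem}\label{embed}
Let $\ba=(j,i)$ with $j\le l$.

\noindent{\rm (i)} If $q\ge0$ is an integer and $|\ba|+q\le l+1$, then
$\|\pl^\ba w\|_a\le C(a)N_j$ for all $a>-1$ with $a\ge\al+i-q$.

\noindent{\rm (ii)} If $|\ba|\le l$, then
$|\pl^\ba w|^2\les\vs^{-(2i+j-3)_+}N_j^2$. When $2i+j\le3$, a H\"older norm of
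$\pl^\ba w$ on $\cI$ is also $\les N_j$.
\end{lem}
\pf Let $f=\pl^\ba w$. By $q$ applications of \eqref{hardy},
$\|f\|_a\le C(a)\sum_{k\le q}\|\pl_x^kf\|_{a+2q}$. As $a+2q\ge\al+i+k$, this
proves (i).

For (ii), put $\kappa=l-\al-3\in(0,1]$. Part (i), applied to $f_x$ with
$q=l-|\ba|$, bounds $\|f_x\|_a$ whenever $a>-1$ and $a\ge2i+j-2-\kappa$. Use
\eqref{ftc} with $a=2i+j-2$ if $2i+j\ge4$, and with $a=1-\kappa$ otherwise. It
remains to note that $|f(0)|\les\|f\|_{H^1(-L/2,L/2)}\les N_j$. \epf

\begin{lem}\label{prod}
Let $m\ge1$, and let $\ba_k=(j_k,i_k)$, $k=1,\dots,m$, satisfy $j_k\le j\le l$,
$1\le|\ba_k|\le l$ and $\sum_k|\ba_k|\le l+1$. Then, with $r=\sum_ki_k$,
\[
\|\pl^{\ba_1}v\cdots\pl^{\ba_m}v\|_{\al+r+1}\les N_j^m .
\]
\end{lem}
\pf For $m=1$ this holds by the definition of $N_j$. Let $m\ge2$, and let
$|\ba_1|$ be the largest of the orders. For $k\ge2$ we have
$|\ba_k|\le(l+1)/2\le l-1$, so Lemma \ref{embed}(ii) gives
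$|\pl^{\ba_k}v|^2\les\vs^{-i_k-(|\ba_k|-1)}N_j^2$. The norm in question is thus
\[
\les N_j^{m-1}\|\pl^{\ba_1}v\|_{\al+i_1+1-q},\qquad
\text{where}\quad q=\sum_{k\ge2}(|\ba_k|-1)\le l-|\ba_1|.
\]
Lemma \ref{embed}(i) finishes the proof, provided that $q<\al+2$. If
$|\ba_1|\ge3$, then $q\le l-3\le\al+1$. If $|\ba_1|\le2$, then
$|\ba_k|-1\le|\ba_k|/2$ for all $k$, and $q\le l/2<\al+2$. \epf

Using Lemma \ref{embed}(ii), we fix $\ea_0\in(0,1)$ such that $N_0\le\ea_0$
implies $|v|\le1/2$.

\subsection{The equation in logarithmic time}
For integers $k\ge0$ let
\[
D_kf:=\vs^{-\al-k}(\vs^{\al+k+1}f)_x=\vs f_x+(\al+k+1)\vs_xf .
\]
From $\vs_{xx}=-2B$ we get $\pl_xD_kf=D_{k+1}f_x-2B(\al+k+1)f$, and therefore
\begin{equation}\label{comm}
\pl_x^iD_0f=D_i\pl_x^if-\lambda_i\pl_x^{i-1}f,\qquad \lambda_i=Bi(2\al+i+1)\ge0 .
\end{equation}
Terms with the factor $\lambda_0=0$ are understood to be absent. By \eqref{hardy},
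\begin{equation}\label{Dbound}
\|D_kf\|_{\al+k}\les\|f\|_{\al+k+2}+\|f_x\|_{\al+k+2}.
\end{equation}
If $f$ is smooth on $\bar\cI$ and $\|g_x\|_{\al+k+1}<\infty$, then
\begin{equation}\label{ibp}
(D_kf,g)_{\al+k}=-(f,g_x)_{\al+k+1},
\end{equation}
since $\vs^{\al+k+1}g$ vanishes at $\pm L$ by \eqref{ftc}.

The equation in \eqref{lag} is
$w_{tt}+w_t=D_0[\ta^{-\ga}-(\ta+w_x)^{-\ga}]$. Multiplied by $1+t=e^s$, it reads
\begin{equation}\label{eq}
e^{-s}(w_{ss}-w_s)+w_s=D_0\cF,\qquad \cF:=F(s,w_x),
\end{equation}
where $F(s,v):=e^s[\ta^{-\ga}-(\ta+v)^{-\ga}]$. Set $R(s,v):=F(s,v)-\ga v$ and
$\cR:=R(s,w_x)$. As $\ta=e^{\mu s}+h$, we have
\[
F(s,0)=0,\qquad F_v(s,v)=\ga\left[1+e^{-\mu s}(h+v)\right]^{-\ga-1}.
\]
By \eqref{h}, $h$ is nonnegative, and it is bounded together with each of its
$s$-derivatives. Hence, for $|v|\le1/2$, $0\le p\le l+1$ and $1\le m\le l+1$,
\begin{equation}\label{R}
F_v\sim1,\qquad |\pl_s^p\pl_v^mR|\les e^{-\mu s},\qquad
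|\pl_s^pR|\les e^{-\mu s}|v|.
\end{equation}
From now on the partial derivatives of $F$ and $R$ are evaluated at $(s,w_x)$.

\begin{lem}\label{nonlin}
If $\ba=(j,i)$, $|\ba|\le l$ and $N_j\le\ea_0$, then
\[
\|\pl^\ba\cR\|_{\al+i+1}+\|D_i(\pl^\ba\cR-R_v\pl^\ba v)\|_{\al+i}
\les e^{-\mu s}N_j .
\]
\end{lem}
\pf By the chain rule, $\pl^\ba\cR$ is a linear combination of terms
\[
(\pl_s^p\pl_v^mR)\,\pl^{\ba_1}v\cdots\pl^{\ba_m}v,\qquad
|\ba_k|\ge1,\quad \ba_1+\dots+\ba_m=(j-p,i).
\]
A term with $m=0$ is $O(e^{-\mu s}N_0)$ pointwise by \eqref{R}, and the others
are covered by \eqref{R} and Lemma \ref{prod}. So $\pl^\ba\cR$ and
$H:=\pl^\ba\cR-R_v\pl^\ba v$ are both $O(e^{-\mu s}N_j)$ in
$\|\cdot\|_{\al+i+1}$. Next,
\[
H_x=\left(\pl^\ba\cR_x-R_v\pl^\ba v_x\right)-R_{vv}\,v_x\,\pl^\ba v .
\]
In the expansion of $\pl^\ba\cR_x$, the only term with a factor of order
$|\ba|+1$ is $R_v\pl^\ba v_x$, and it cancels. Lemma \ref{prod} with $r=i+1$
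applies to everything that is left (if $\ba=0$, the factor $v$ in the last term
is simply bounded by $1/2$). Thus $\|H_x\|_{\al+i+2}\les e^{-\mu s}N_j$, and
\eqref{Dbound} gives the bound for $D_iH$. \epf

We now approximate \eqref{eq}. Fix $n\ge l+1$, let $\PP_n$ be the space of
polynomials of degree at most $n$, and let $\Pi$ be the orthogonal projection
onto $\PP_n$ for $(\cdot,\cdot)_\al$. For $i\le l+1$ and $f\in X^i$,
\begin{equation}\label{proj}
(\pl_x^i\Pi f,\phi)_{\al+i}=(\pl_x^if,\phi)_{\al+i}\qquad\text{for all }
\phi\in\PP_{n-i}.
\end{equation}
Indeed, by \eqref{ibp} the two sides differ by
$\pm(f-\Pi f,D_0D_1\cdots D_{i-1}\phi)_\al$, and this is zero because each $D_k$
raises the degree of a polynomial by at most one. Taking $\phi=\pl_x^i\Pi f$, we
see that
\begin{equation}\label{contr}
\|\Pi f\|_{X^k}\le\|f\|_{X^k},\qquad k\le l+1.
\end{equation}
Let $w_0=\eta_0-x$ and $w_1=u_0(\eta_0)-\mu x$ be the data of $w$ and $w_t$. By
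the definition of $\cE$,
\[
d_0:=\|w_0\|_{X^{l+1}}+\|w_1\|_{X^l}\les\sqrt{\cE(0)} .
\]
The approximate problem is to find $w(\cdot,s)\in\PP_n$ such that
\begin{equation}\label{gal}
e^{-s}(w_{ss}-w_s)+w_s=\Pi D_0\cF,\qquad (w,w_s)|_{s=0}=(\Pi w_0,\Pi w_1).
\end{equation}
This is a system of ordinary differential equations, which is smooth on the set
where $\sup|w_x|<1$. If $d_0\le\ea_0$, it has a local solution. In the next two
subsections $w$ denotes this solution, and no constant depends on $n$.

\subsection{Nonlinear weighted energy estimate}
\begin{prop}\label{energy}
Suppose that the solution of \eqref{gal} satisfies the a priori assumption
\begin{equation}\label{apriori}
N(s)\le\ea_0,\qquad 0\le s\le S.
\end{equation}
Then $N(s)\les N(0)$ for $0\le s\le S$, with a constant independent of $S$.
\end{prop}
\pf Let $\ba=(j,i)$, $|\ba|\le l$ and $U=\pl^\ba w$. We apply $\pl^\ba$ to
\eqref{gal} and take the product $(\cdot,\cdot)_{\al+i}$ with
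$U_s\in\PP_{n-i}$. By \eqref{proj}, the projection drops out. We have
\[
\pl^\ba\left[e^{-s}(w_{ss}-w_s)\right]=e^{-s}(\pl_s-1)^{j+1}\pl_x^iw_s ,
\]
while \eqref{comm} and $\cF=\ga w_x+\cR$ give
\[
\pl^\ba D_0\cF=D_i(F_vU_x)-\ga\lambda_iU+D_i(\pl^\ba\cR-R_vU_x)
-\lambda_i\pl_s^j\pl_x^{i-1}\cR .
\]
Therefore
\begin{equation}\label{tested}
\big(e^{-s}U_{ss}+U_s-D_i(F_vU_x)+\ga\lambda_iU,\ U_s\big)_{\al+i}=(G,U_s)_{\al+i},
\end{equation}
where
\[
G=e^{-s}\left[\pl_s^{j+1}-(\pl_s-1)^{j+1}\right]\pl_x^iw_s
+D_i(\pl^\ba\cR-R_vU_x)-\lambda_i\pl_s^j\pl_x^{i-1}\cR .
\]
The operator in square brackets has order $j$, so the first term of $G$ is
$O(e^{-s/2}N)$ in $\|\cdot\|_{\al+i}$. The other two are estimated by Lemma
\ref{nonlin}. Since $\mu<1/2$,
\begin{equation}\label{G}
\|G\|_{\al+i}\les e^{-\mu s}N .
\end{equation}
Define
\[
E_\ba:=e^{-s}\|U_s\|_{\al+i}^2+(F_vU_x,U_x)_{\al+i+1}+\ga\lambda_i\|U\|_{\al+i}^2 .
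\]
In view of \eqref{ibp}, equation \eqref{tested} is the energy identity
\[
\frac{dE_\ba}{ds}+(2+e^{-s})\|U_s\|_{\al+i}^2
=2(G,U_s)_{\al+i}+\big((R_{sv}+R_{vv}v_s)U_x,U_x\big)_{\al+i+1}.
\]
Here $|v_s|\les1$ by Lemma \ref{embed}(ii). So \eqref{R}, \eqref{G} and the
Cauchy--Schwarz inequality yield
\begin{equation}\label{dE}
\frac{dE_\ba}{ds}\les e^{-\mu s}N^2 .
\end{equation}

It remains to compare the energies with $N$. As $F_v\sim1$, we have
$E_\ba\les N^2$, and $\sum_{|\ba|\le l}E_\ba$ controls the square of every term
of $N$ except $\|\pl_s^jw\|_\al$, $j\le l$. For these we use the center of mass.
Testing \eqref{gal} with $1$ shows that $\omega=(w,1)_\al$ solves
$\omega_{tt}+\omega_t=0$. Hence $\omega=\omega(0)+\omega_t(0)(1-e^{-t})$, and
$|\pl_s^j\omega|\les N(0)$ for $j\le l$. By \eqref{poin},
\[
E:=N(0)^2+\sum_{|\ba|\le l}E_\ba\qquad\text{satisfies}\qquad
N^2\les E,\quad E(0)\les N(0)^2 .
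\]
Summing \eqref{dE} gives $E'\le Ce^{-\mu s}E$, whence $E(s)\le e^{C/\mu}E(0)$. \epf

\subsection{Verification of the a priori assumption}
\begin{lem}\label{global}
If $d_0$ is small enough, depending only on $\ga$ and $M$, then the solution of
\eqref{gal} exists for all $s\ge0$ and satisfies $N(s)\les d_0$.
\end{lem}
\pf We first show that $N(0)\les d_0$. By \eqref{contr}, $N_1(0)\le d_0$. Suppose
that $N_{j+1}(0)\les d_0$ for some $0\le j\le l-1$; then $N_{j+1}(0)\le\ea_0$ for
small $d_0$. Apply $\pl_s^j$ to $w_{ss}=w_s+e^s(\Pi D_0\cF-w_s)$ and put $s=0$.
Using \eqref{contr}, \eqref{comm}, \eqref{Dbound} and then Lemma \ref{nonlin}, we
find
\[
\|\pl_s^{j+2}w\|_{X^{l-1-j}}\les N_{j+1}
+\sum_{k\le j}\ \sum_{i\le l-j}\|\pl_s^k\pl_x^i\cF\|_{\al+i+1}\les N_{j+1}.
\]
Thus $N_{j+2}(0)\les d_0$, and finally $N(0)=N_{l+1}(0)\les d_0$.

By Proposition \ref{energy}, $N\le C_*d_0$ for as long as \eqref{apriori} holds.
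Take $d_0$ so small that $N(0)$ and $C_*d_0$ are at most $\ea_0/2$. By
continuity, \eqref{apriori} then holds throughout the interval of existence. It
keeps $(w,w_s)$ in a compact subset of $\PP_n\times\PP_n$ on which
$|w_x|\le1/2$, so this interval is $[0,\infty)$. \epf

\subsection{Existence and uniqueness}
{\bf Existence.} Let $\bar\delta$ be so small that Lemma \ref{global} applies, and
denote the solution of \eqref{gal} by $w^n$. Let $K\subset\cI$ be a compact
interval, $S<\infty$ and $|\ba|\le l$. The functions $\pl^\ba w^n$ are bounded in
$L^\infty(0,S;H^1(K))\cap W^{1,\infty}(0,S;L^2(K))$, so they are bounded and
equicontinuous on $K\times[0,S]$. A subsequence of $w^n$ therefore converges in
$C^l_{\rm loc}(\cI\times[0,\infty))$ to a function $w$ with $|w_x|\le1/2$. In
particular $\eta_x=\ta+w_x\ge1/2$.

By Lemma \ref{embed}(ii), $w^n_s$, $w^n_{ss}$, $w^n_x$ and $\vs w^n_{xx}$ are
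uniformly bounded. Test \eqref{gal} with a fixed polynomial and let
$n\to\infty$, using dominated convergence. It follows that the difference of the
two sides of \eqref{eq} is, for each $s$, a bounded function orthogonal to all
polynomials. So $w$ solves \eqref{eq}. It takes the data $(w_0,w_1)$, since
$\Pi f\to f$ in $\|\cdot\|_\al$ as $n\to\infty$.

Weak lower semicontinuity gives $N_l(s)\les d_0$ for every $s$, and
$\|\pl_s^{l+1}w\|_\al\les e^{s/2}d_0$ for almost every $s$. The second bound
extends to every $s$, because
$\pl_s^{l+1}w=\pl_s^{l-1}[w_s+e^s(D_0\cF-w_s)]$ is continuous in $s$ as a
distribution on $\cI$. Hence $N\les d_0\les\sqrt{\cE(0)}$. Now \eqref{mainE}
follows from \eqref{equiv}, and \eqref{mainsup} from Lemma \ref{embed}(ii).

\medskip\noindent
{\bf Uniqueness.} Let $\hat\eta$ be another smooth solution, and suppose that
$\zeta=\hat\eta-\eta$ and $\zeta_t$ vanish at a time $t_0\ge0$. By Lemma
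\ref{embed}(ii), the derivatives $\pl_t,\pl_t^2,\pl_x,\pl_x\pl_t$ of both
solutions are bounded on bounded time intervals. In particular
$\hat\eta_x\ge1/4$ on some interval $[t_0,t_1]$ with $t_1>t_0$. There we have
\[
\zeta_{tt}+\zeta_t=D_0(b\zeta_x),\qquad
b=\ga\int_0^1(\eta_x+\sigma\zeta_x)^{-\ga-1}d\sigma,
\]
with $b$, $1/b$ and $b_t$ bounded. Multiplication by $\vs^\al\zeta_t$ gives
\[
\frac{d}{dt}\left[\|\zeta_t\|_\al^2+(b\zeta_x,\zeta_x)_{\al+1}\right]
\le(b_t\zeta_x,\zeta_x)_{\al+1},
\]
and so $\zeta=0$ on $[t_0,t_1]$ by Gronwall's inequality. By continuation from
$t_0=0$, $\zeta=0$ for all time. Theorem \ref{main} is proved. \epf

\section{Proof of Theorem \ref{main2}}
By \eqref{h} and $|w_x|\le1/2$, we have $\eta_x=(1+t)^\mu+h+w_x\sim(1+t)^\mu$.
Thus $\eta(\cdot,t)$ is invertible, and \eqref{lagvar} turns the unique solution
of \eqref{lag} into the asserted solution of \eqref{euler}. We compute
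\[
\rho(\eta,t)-\bar\rho(\bar\eta,t)=-\frac{\vs^\al(w_x+h)}{(1+t)^\mu\,\eta_x},\qquad
u(\eta,t)-\bar u(\bar\eta,t)=w_t+xh',
\]
so \eqref{e1} and \eqref{e2} follow from \eqref{mainsup}, \eqref{h} and the
sentence after \eqref{h}. By the H\"older bound in Lemma \ref{embed}(ii), the
functions $\pl_t^kw$ with $k\le3$ extend continuously to
$\bar\cI\times[0,\infty)$. Therefore
\[
x_\pm(t)=\pm L\left[(1+t)^\mu+h(t)\right]+w(\pm L,t)
\]
is of class $C^3$. For small $\bar\delta$ we have $|w|\le L/2$, and \eqref{e3}
follows from \eqref{h} and \eqref{mainsup}. \epf

\section{Appendix}
Here we prove \eqref{h}. Write $\tau=1+t$. Since $(e^t\ta')'>0$, the solution of
\eqref{ode} is increasing, and hence global. The function $Y=\ta^{\ga+1}$
satisfies $Y(0)=Y'(0)=1$ and $Y''+Y'=1+g$, where $g=(1-\mu)(Y')^2/Y\ge0$. So
$z=Y-\tau$ solves
\begin{equation}\label{z}
z''+z'=g,\qquad z(0)=z'(0)=0 .
\end{equation}
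It follows that $z'\ge0$ and $z\ge0$. This means $\ta\ge\tau^\mu$, that is, $h\ge0$.

For $p\ge0$, Duhamel's formula and $1+t\le(1+\sigma)(1+t-\sigma)$, $0\le\sigma\le t$,
show that
\begin{equation}\label{duh}
y'+y=O(\tau^{-p})\quad\text{implies}\quad y,\ y'=O(\tau^{-p}).
\end{equation}
With $y=\ta'$, we obtain $\ta'=O(\tau^{\mu-1})$ from \eqref{ode}. Hence
$Y\sim\tau$ and $Y'=O(1)$. Now suppose that $Y^{(m)}=O(\tau^{1-m})$ for all
$m\le k+1$, as we have just seen for $k=0$. Then $g^{(k)}=O(\tau^{-1-k})$.
Differentiating \eqref{z} $k$ times and using \eqref{duh}, we find that
$z^{(k+1)}$ and $z^{(k+2)}=Y^{(k+2)}$ are $O(\tau^{-1-k})$. By induction,
$z^{(k)}=O(\tau^{-k})$ for all $k\ge1$, and so $z=O(\ln\tau)$.

In the variable $s=\ln\tau$, this says that $e^{-s}z$ and each of its derivatives
are $O((1+s)e^{-s})$. Since $z\ge0$ and
\[
h=e^{\mu s}\left[(1+e^{-s}z)^\mu-1\right],
\]
we conclude that $\pl_s^kh=O((1+s)e^{(\mu-1)s})$ for all $k\ge0$, which is
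\eqref{h}. \epf

\end{document}
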